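\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CM}{\mathcal M}
\newcommand{\CS}{\mathcal S}
\newcommand{\bp}{\mathbf p}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dens}{dens}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\begin{document}
\title{An idempotent theorem for multiple correlation sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
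Helson's idempotent theorem says that a correlation sequence of a measure
preserving system that takes finitely many values is periodic outside a
finite set. We determine what becomes of this statement for multiple
correlation sequences. In every order, it holds with the finite set
replaced by a set containing no long arithmetic progression. The same
conclusion holds for the set of times at which a real multiple
correlation sequence lies above a gap in its range. Already for
correlations of three functions in an ergodic system, the exceptional set
can be infinite and nearly as large as Behrend's set. As applications, we
obtain higher order versions of the theorem of Rudin on changes of
variable and of the theorem of Beurling and Helson on bounded powers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fourier coefficients with finitely many values}

Helson~\cite{H} proved that if the Fourier coefficients of a measure on
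the circle take finitely many values, then they form a periodic sequence
once finitely many of them are changed. Cohen~\cite{C} extended this to
all locally compact abelian groups, and Green and Sanders~\cite{GS} made
the extension quantitative. Two rigidity theorems belong to the same
circle of ideas. One is Rudin's description~\cite{R1} of the changes of
variable in $\Z$ that preserve sequences of Fourier coefficients. The
other, going back to Beurling and Helson~\cite{BH}, describes the measures
whose positive and negative convolution powers are bounded.

Through the spectral theorem, these are results about the correlation
sequences $\int f_0\cdot T^nf_1\,d\mu$ of measure preserving systems. Our
purpose is to find their counterparts when there are more than two
functions.

\subsection{Multiple correlations and nilsequences}

By a \emph{system} $(X,\mu,T)$ we mean a standard probability space with
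an invertible measure preserving transformation.

\begin{definition}
Let $k\geq 1$. A \emph{correlation sequence of order $k$} is a sequence of
the form
\begin{equation}\label{eq:corr}
a(n)=\int f_0\cdot T^nf_1\cdot\ldots\cdot T^{kn}f_k\,d\mu\qquad(n\in\Z),
\end{equation}
where $(X,\mu,T)$ is a system and $f_0,\dots,f_k\in L^\infty(\mu)$.
\end{definition}

Finding a description of multiple correlation sequences that can stand in
for the spectral theorem is the first problem in the list of
Frantzikinakis~\cite{F2}. The basic result in this direction is due to
Bergelson, Host and Kra~\cite{BHK} for ergodic systems and to
Leibman~\cite{L2} in general: the sequence~\eqref{eq:corr} is the sum of a
nilsequence and a sequence tending to zero in uniform density. The second
term is much less well understood than the first. Bri\"et and
Green~\cite{BG} showed that sequences of order $2$ need not be
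approximable by integral combinations of nilsequences. The question of
what else can be said about the second term is discussed by
Shalom~\cite{S}, who describes this term for nilsystems.

The decomposition gives no information about a set of times of density
zero. Helson's theorem is a statement about exactly such a set, and so
finitely valued sequences are a natural test of how much of the theory of
order $1$ survives.

\subsection{A theorem and a counterexample}

We show that Helson's theorem is false in every order $k\geq2$, and that
it fails by a wide margin. There is a set of density zero, with
$N^{1-o(1)}$ elements in $[-N,N]$, whose indicator function is a
correlation sequence of order $2$. We also show that the theorem becomes
true in every order when ``finite'' is replaced by ``containing no long
arithmetic progression.'' Thus the size of the exceptional set is bounded
above by Szemer\'edi's theorem, and the examples that bound it below come
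from Behrend's construction. We then deduce the analogs of the two
rigidity theorems, with polynomials of degree $k$ in place of affine maps.

We have not found these questions treated, or stated in this form, in the
literature. We do not solve the general problem of~\cite{F2}, and we do
not determine which sets without long progressions occur as exceptional
sets. Our upper and lower bounds for their size do not match.

The positive results combine the decomposition of~\cite{BHK,L2} with a
compactness argument based on the rising sun lemma of F.~Riesz. For the
applications we use that a sequence correlating with~\eqref{eq:corr} has a
large average over parallelepipeds. This kind of duality was developed for
nilsequences by Host and Kra~\cite{HK} and applied to correlation
sequences by Frantzikinakis~\cite{F1}. The counterexample uses the spheres
of Behrend~\cite{B}. Testing an equation on digits together with an
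equation on sums of their squares is familiar from communication
complexity; see~\cite{CFL,LPS}. Behrend's sets also appear in~\cite{BHK},
where they serve to make correlations small.

\subsection{Organization of the paper}

Section~\ref{sec:summary} contains the definitions and the statements, and
Section~\ref{sec:tools} collects background material. We prove the
idempotent theorem in Section~\ref{sec:idem} and build the counterexample
in Section~\ref{sec:example}; these two sections are independent. The
applications are derived in Section~\ref{sec:hom}, using a lemma on
polynomials that is proved in the Appendix.

\section{Summary of the results}\label{sec:summary}

We first give the definitions, then recall the classical statements, and
then state the results for general $k$.

\begin{notation}
We write $\T=\R/\Z$ and $e(t)=\exp(2\pi it)$. Arithmetic progressions
always have nonzero difference. A subset of $\Z$ \emph{has no long
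progressions} if, for some $K$, it contains no arithmetic progression of
length $K$. We let $r_K(N)$ denote the largest size of a subset of
$\{1,\dots,N\}$ containing no arithmetic progression of length $K$. A
subset of $\Z^d$ is \emph{periodic} if it is invariant under $Q\Z^d$ for
some $Q\geq1$.
\end{notation}

\subsection{The algebras $\CM_k$ and separated sets}

\begin{definition}
We write $\CM_k$ for the set of correlation sequences of order $k$, and
$\CB_k$ for the set of those that can be written as in~\eqref{eq:corr}
with $\norm{f_i}_\infty\leq1$ for all $i$. For $a\in\CM_k$, let
$\norm a_k$ be the smallest $M\geq0$ such that $a\in M\CB_k$.
\end{definition}

By Lemma~\ref{lem:ball}, the minimum exists and $\CM_k$ is an algebra
under pointwise operations.

\begin{definition}
A real sequence $a$ \emph{separates} a set $E$ if $a\geq1$ on $E$ and
$a\leq-1$ outside $E$. We write $\CS(k,M)$ for the family of subsets of
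$\Z$ that are separated by an element of $M\CB_k$.
\end{definition}

If $\one_E\in\CM_k$, then $2\one_E-1$ separates $E$. More generally,
suppose that a real sequence $a\in\CM_k$ takes no value in an interval
$(\alpha,\beta)$ with $\alpha<\beta$. Then the set
$\{n\colon a(n)\geq\beta\}$ is separated by
$(2a-\alpha-\beta)/(\beta-\alpha)$.

\subsection{The case $k=1$}

The algebra $\CM_1$ consists of the sequences of Fourier coefficients of
complex measures on $\T$. One inclusion is the spectral theorem, and the
other is obtained from the transformation $(x,y)\mapsto(x,y+x)$ of $\T^2$.
The classical results read as follows (see~\cite[Chapters 3 and 4]{R2}).

\begin{theorem*}
\strut
\begin{enumerate}
\item A finitely valued element of $\CM_1$ agrees with a periodic sequence
outside a finite set.
\item Let $\phi\colon\Z\to\Z$ satisfy $a\circ\phi\in\CM_1$ for all
$a\in\CM_1$. Then for some $Q$, outside a finite set, $\phi$ is affine on
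each residue class modulo $Q$.
\item Let $a$ be a nowhere vanishing sequence whose powers $a^m$,
$m\in\Z$, are bounded in $\CM_1$. Then for some $Q$, outside a finite set,
$a$ has the form $e(\alpha n+\beta)$ on each residue class modulo $Q$.
\end{enumerate}
\end{theorem*}

\subsection{Main results}

\subsubsection{The idempotent theorem}

\begin{theorem}[Idempotent Theorem]\label{th:idem}
For all $k\geq1$ and $M\geq1$, there exists $K=K(k,M)$ with the following
property. For every $E\in\CS(k,M)$, there is a periodic set $P\subset\Z$
such that the symmetric difference $E\triangle P$ contains no arithmetic
progression of length $K$.
\end{theorem}

The period of $P$ cannot be bounded in terms of $k$ and $M$, because
$\one_{Q\Z}\in\CB_1$ for every $Q$. Nevertheless, $K$ does not depend on
this period.

\begin{corollary}\label{cor:finite}
Every finitely valued $a\in\CM_k$ agrees with a periodic sequence outside
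a set that has no long progressions. In particular, for some $K$, the
exceptional set has at most $r_K(N)$ elements in every interval of length
$N$.
\end{corollary}

Any bound in Szemer\'edi's theorem can be inserted here. For instance, Leng,
Sah and Sawhney~\cite{LSS} show that
$r_K(N)\ll_K N\exp(-(\log\log N)^{c_K})$ with $c_K>0$.

Theorem~\ref{th:idem} also excludes sets of density zero. For example, the
primes contain arbitrarily long progressions~\cite{GT1}, and so no
correlation sequence of any order separates them.

\subsubsection{A counterexample}

From order $2$ on, the exceptional set need not be finite.

\begin{theorem}\label{th:example}
There exist an ergodic system $(X,\mu,T)$, functions
$f_0,f_1,f_2\in L^\infty(\mu)$, and an infinite set $E\subset\Z$ of
density zero, containing no arithmetic progression of length $3$, such that
$$
\int f_0\cdot T^nf_1\cdot T^{2n}f_2\,d\mu=\one_E(n)
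\quad\text{for every }n\in\Z .
$$
Moreover, either one of the following properties can be imposed.
\begin{enumerate}
\item\label{it:large} For some constant $c$ and all large $N$,
$$
|E\cap[-N,N]|\geq N\exp\bigl(-c\sqrt{\log N\,\log\log N}\bigr).
$$
\item\label{it:oneside} The set $E$ contains no negative integer.
\end{enumerate}
\end{theorem}

By~\eqref{it:large}, the bound $r_K(N)$ in Corollary~\ref{cor:finite}
cannot be replaced by $O(N^{1-\delta})$ for any $\delta>0$.
By~\eqref{it:oneside}, a correlation sequence of order $2$ can vanish for
all $n<0$ without tending to zero as $n\to+\infty$. For $k=1$, this is
forbidden by the theorem of F.~and M.~Riesz.

\subsection{An application to changes of variable}

Let $A$ be an abelian group, with the discrete topology, and let $\wh A$
be its dual. For $\phi\colon\Z\to A$ and $h\in\Z^s$, set
$$
\Delta_h\phi(n)=\sum_{\epsilon\in\{0,1\}^s}(-1)^{|\epsilon|}
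\phi(n+\epsilon\cdot h),
$$
where $|\epsilon|=\sum\epsilon_i$ and $\epsilon\cdot h=\sum\epsilon_ih_i$.
The map $\phi$ is a \emph{polynomial of degree at most $k$} if
$\Delta_h\phi=0$ for all $h\in\Z^{k+1}$. It is a \emph{quasi-polynomial of
degree at most $k$} if, for some $Q\geq1$, all of the maps
$n\mapsto\phi(r+Qn)$ are polynomials of degree at most $k$.

\begin{theorem}[Homomorphism Theorem]\label{th:hom}
Let $\phi\colon\Z\to A$, and assume that the sequences $\chi\circ\phi$,
$\chi\in\wh A$, form a bounded subset of $\CM_k$. Then $\phi$ agrees with
a quasi-polynomial of degree at most $k$ outside a set that has no long
progressions. Conversely, every quasi-polynomial of degree at most $k$
satisfies the assumption.
\end{theorem}

\begin{corollary}\label{cor:rudin}
Let $\phi\colon\Z\to\Z$. Assume that for every system and all bounded
functions $f$ and $g$, the sequence $\int f\cdot T^{\phi(n)}g\,d\mu$ is a
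correlation sequence of order $k$. Then $\phi$ agrees with a
quasi-polynomial of degree at most $k$ outside a set that has no long
progressions.
\end{corollary}

\begin{corollary}\label{cor:BH}
Let $a$ be a nowhere vanishing sequence whose powers $a^m$, $m\in\Z$, form
a bounded subset of $\CM_k$. Then there is a real quasi-polynomial $p$ of
degree at most $k$ such that $a(n)=e(p(n))$ outside a set that has no long
progressions.
\end{corollary}

For $k\geq2$, the sets $E$ of Theorem~\ref{th:example} occur as
exceptional sets in these statements: take $\phi=\one_E$ and
$a=1-2\one_E$.

\section{Some tools}\label{sec:tools}

\subsection{Null sets}

A set $B\subset\Z^d$ is \emph{null} if the supremum of $|B\cap I|/|I|$,
taken over all cubes $I$ of side $L$, tends to zero as $L\to+\infty$.
Equivalently, $B$ has measure zero for every translation invariant mean on
$\Z^d$. A property holds for \emph{almost all} points of $\Z^d$ if it
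holds outside a null set. A finite union of null sets is null, and a
syndetic set is not null.

\begin{lemma}\label{lem:null}
Let $\Phi\colon\Z^{d'}\to\Z^d$ be an affine map whose linear part has
image $\Lambda$ of finite index. If $B\subset\Z^d$ is null, then so is
$\Phi^{-1}(B)$.
\end{lemma}

\begin{proof}
The image $m$ under $\Phi$ of an invariant mean is invariant under
$\Lambda$. Averaging the translates of $m$ over $\Z^d/\Lambda$ gives an
invariant mean $m'$ with $m\leq[\Z^d:\Lambda]\,m'$. Thus $m(B)=0$.
\end{proof}

\subsection{The unit balls}

We also need sequences of several variables. Let $\bp=(p_0,\dots,p_l)$ be
a family of polynomials on $\Z^d$ with integer coefficients. We write
$\CB(\bp)$ for the set of all sequences
$$
a(n)=\int\prod_{i=0}^lT^{p_i(n)}f_i\,d\mu\qquad(n\in\Z^d)
$$
with $\norm{f_i}_\infty\leq1$, and set $\CM(\bp)=\bigcup_{M>0}M\CB(\bp)$.

\begin{lemma}\label{lem:ball}
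\strut
\begin{enumerate}
\item\label{it:compact} The set $\CB(\bp)$ is convex and is compact for
pointwise convergence. It contains the constants of modulus at most $1$
and is closed under products and complex conjugation.
\item\label{it:restrict} If $a\in\CB_k$ and $q,r\in\Z$, then
$n\mapsto a(r+qn)$ belongs to $\CB_k$.
\item\label{it:forms} Let $\ell_1,\dots,\ell_m$ be integer linear forms on
$\Z^d$, and let $\bp$ be the family of forms $i\ell_j$ for $0\leq i\leq k$
and $1\leq j\leq m$. If $a_1,\dots,a_m\in\CB_k$, then
$\prod_ja_j\circ\ell_j\in\CB(\bp)$.
\item\label{it:phase} If $p$ is a real polynomial of degree at most $k$,
then $e(p(\cdot))\in\CB_k$. The indicator function of every residue class
belongs to $\CB_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbb D$ be the closed unit disk and let $Y=(\mathbb D^{l+1})^\Z$,
with coordinates $y_i(n)$. Mapping $x\in X$ to $(f_i(T^nx))_{i,n}$, we see
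that $\CB(\bp)$ is the image of the set of shift invariant probability
measures $\lambda$ on $Y$ under the continuous affine map
$$
\lambda\mapsto\Bigl(\int\prod_iy_i(p_i(n))\,d\lambda(y)\colon
n\in\Z^d\Bigr).
$$
Hence it is compact and convex. Products of sequences are realized on
products of systems, and this gives the rest of~\eqref{it:compact} as well
as~\eqref{it:forms}. For~\eqref{it:restrict}, replace $T$ by $T^q$ and
$f_i$ by $T^{ir}f_i$.

For~\eqref{it:phase}, it suffices to treat $p(n)=\alpha n^j$ with
$1\leq j\leq k$. We have
$$
\sum_{i=0}^j(-1)^{j-i}\binom ji(x+in)^j=j!\,n^j .
$$
Thus, with $l=k$, there is a point $y\in Y$ such that
$\prod_iy_i(x+in)=e(\alpha n^j)$ for all $x,n\in\Z$. Any invariant measure
on the closed orbit of $y$ gives the required sequence. Finally, the
indicator function of a residue class is an average of linear phases.
\end{proof}

It follows that $\CS(k,M)$ is compact in $\{0,1\}^\Z$. It is also closed
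under complements and under the maps $E\mapsto\{n\colon r+qn\in E\}$.

\subsection{Nilsequences and the decomposition theorem}

Let $G$ be a nilpotent Lie group, let $\Gamma$ be a discrete cocompact
subgroup, and let $\tau_1,\dots,\tau_d\in G$ commute. For $n\in\Z^d$,
write $\tau^n=\tau_1^{n_1}\cdots\tau_d^{n_d}$. If $y\in G/\Gamma$ and $F$
is continuous on $G/\Gamma$, then $\psi(n)=F(\tau^ny)$ is called a
\emph{basic nilsequence}. Such sequences form a vector space. The closed
orbit of $y$ is a compact manifold, and so has finitely many connected
components, and $\Z^d$ acts minimally on it (see~\cite{L1}).

\begin{theorem}[Bergelson, Host and Kra~\cite{BHK};
Leibman~\cite{L2}]\label{th:decomp}
For every $a\in\CM(\bp)$ and every $\delta>0$, there is a basic
nilsequence $\psi$ such that $|a(n)-\psi(n)|\leq\delta$ for almost all
$n\in\Z^d$.
\end{theorem}

In~\cite{L2}, the system is not assumed to be ergodic, the $f_i$ are
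indicator functions, and $a$ is written as a uniform limit of basic
nilsequences plus a sequence tending to zero in uniform density. The form
given here follows by approximating each $f_i$ uniformly by simple
functions.

\section{Separated sets and the idempotent theorem}\label{sec:idem}

\subsection{Periodicity outside a null set}

\begin{proposition}\label{prop:null}
If $E\subset\Z^d$ is separated by some $a\in\CM(\bp)$, then there is a
periodic set $P$ such that $E\triangle P$ is null.
\end{proposition}

\begin{proof}
Let $\psi(n)=F(\tau^ny)$ be given by Theorem~\ref{th:decomp} with
$\delta=1/2$. We may assume that $F$ is real. Let $Y$ be the closed orbit
of $y$. If $F$ had a zero in $Y$, then by minimality the set
$\{n\colon|\psi(n)|<1/2\}$ would be syndetic. But $|a|\geq1$ everywhere,
and so $|a-\psi|>1/2$ on this set, which must therefore be null.

Hence $F$ has constant sign on each connected component of $Y$. These
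finitely many components are permuted by $\Z^d$, and so
$P=\{n\colon\psi(n)>0\}$ is periodic. The sequences $a$ and $\psi$ have
the same sign wherever $|a-\psi|\leq1/2$, and thus $E\triangle P$ is null.
\end{proof}

In particular, each $E\in\CS(k,M)$ has a density $\dens(E)$, which is the
limit of $|E\cap I|/|I|$ along any sequence of intervals $I$ with
$|I|\to+\infty$. The point for what follows is that this density is
\emph{rational}.

\subsection{A uniform rate of convergence}

\begin{proposition}\label{prop:rate}
For all $k$, $M$ and $\delta>0$, there exists $L=L(k,M,\delta)$ such that
$$
\Bigl|\frac{|E\cap I|}{|I|}-\dens(E)\Bigr|\leq\delta
$$
for every $E\in\CS(k,M)$ and every interval $I$ with $|I|\geq L$.
\end{proposition}

\begin{proof}
Suppose not. After translating and, if necessary, taking complements, we
have sets $E_j\in\CS(k,M)$ and integers $N_j\to+\infty$ such that
$$
|E_j\cap[0,N_j)|\geq(\dens(E_j)+\delta)N_j .
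$$
We may assume that $\dens(E_j)$ converges to some $\alpha$. Choose an
irrational number $t$ with $\alpha<t<\alpha+\delta/2$, and for $x\geq0$
set
$$
S_j(x)=\sum_{0\leq n<x}\bigl(\one_{E_j}(n)-t\bigr).
$$
For large $j$ we have $\dens(E_j)<t$, and so $S_j(x)\to-\infty$ as
$x\to+\infty$. Thus $S_j$ attains its maximum at some $x_j$. Also for
large $j$,
$$
x_j\geq S_j(x_j)\geq S_j(N_j)\geq\delta N_j/4 ,
$$
and so $x_j\to+\infty$.

Let $E'_j=E_j-x_j$. By the choice of $x_j$,
\begin{equation}\label{eq:sun}
|E'_j\cap[0,m)|\leq tm\leq|E'_j\cap[-m,0)|\quad\text{for }1\leq m\leq x_j .
\end{equation}
By compactness, a subsequence of $(E'_j)$ converges to some
$E'\in\CS(k,M)$, and $E'$ satisfies~\eqref{eq:sun} for every $m\geq1$.
Dividing by $m$ and letting $m\to+\infty$, we obtain
$\dens(E')\leq t\leq\dens(E')$. This is impossible, since $\dens(E')$ is
rational.
\end{proof}

\begin{corollary}\label{cor:nullAP}
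A null set $B\in\CS(k,M)$ contains no arithmetic progression of length
$L(k,M,1/2)$.
\end{corollary}

\begin{proof}
Let $q\neq0$ and $r\in\Z$. The set $\{n\colon r+qn\in B\}$ belongs to
$\CS(k,M)$, and it is null by Lemma~\ref{lem:null}. By
Proposition~\ref{prop:rate}, it contains no interval of length
$L(k,M,1/2)$.
\end{proof}

\subsection{Proofs of Theorem~\ref{th:idem} and
Corollary~\ref{cor:finite}}

\begin{proof}[Proof of Theorem~\ref{th:idem}]
Let $a\in M\CB_k$ separate $E$, and let $P$ be given by
Proposition~\ref{prop:null}. The complement of the null set $E\triangle P$
contains arbitrarily long intervals. Hence there are multiples $n_j$ of
the period of $P$ such that $E-n_j$ converges to $P$. By compactness, $P$
is separated by some $b\in M\CB_k$.

The sequence $-ab$ belongs to $M^2\CB_k$ and separates $E\triangle P$. By
Corollary~\ref{cor:nullAP}, we can take $K=L(k,M^2,1/2)$.
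\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
For each value $v$ of $a$, the indicator function of $\{n\colon a(n)=v\}$
is a polynomial in $a$, and so belongs to $\CM_k$. By
Proposition~\ref{prop:null}, this set differs from a periodic set $P_v$ by
a null set. Then $b=\sum_vv\one_{P_v}$ is periodic and
$B=\{n\colon a(n)\neq b(n)\}$ is null. The sequence $a-b$ is finitely
valued, and it belongs to $\CM_k$ by
Lemma~\ref{lem:ball}\eqref{it:phase}. Since $\one_B$ is a polynomial in
$a-b$, Corollary~\ref{cor:nullAP} applies to $B$.
\end{proof}

\section{Spheres in an odometer}\label{sec:example}

In this section we prove Theorem~\ref{th:example}. We design functions of
$x$, $x+n$ and $x+2n$ that test whether the digits of these points form an
arithmetic progression whose difference lies on a given sphere. A failed
test is cancelled by summing over the characters of a finite group. To
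obtain an ergodic system, we store the character in a further digit of
$x$, and the next test checks that this digit has not moved.

\subsection{The construction}

\subsubsection{The data}
For each $m\geq1$, choose an integer $r_m\geq1$ and a vector
$y_m\in\Z^{r_m}$. Set
$$
Q_m(v)=|v|^2+\langle y_m,v\rangle\quad\text{and}\quad
S_m=\{v\in\Z^{r_m}\colon Q_m(v)=0\},
$$
where $|v|$ is the Euclidean norm. Thus $S_m$ is the set of integer points
on a sphere through the origin. Choose positive integers $W_m,B_m,R_m$
such that:
\begin{itemize}
\item all coordinates of all points of $S_m$ have absolute value at most
$W_m$;
\item $B_m$ is odd, $B_m>4W_m$, and $\sum_mr_mW_m/B_m<+\infty$;
\item $R_m>2|Q_m(v)|$ for every $v\in(-B_m,B_m)^{r_m}$.
\end{itemize}
Starting with $C_0=1$, define
$$
A_m=(\Z/2\Z)^{r_m}\times\Z/R_m\Z\times(\Z/C_{m-1}\Z)^2
\quad\text{and}\quad C_m=|A_m| .
$$
Enumerate the characters of $A_m$ as $\chi_{m,c}$, $0\leq c<C_m$.

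\subsubsection{The odometer}
Let $(b_j\colon j\geq0)$ be the sequence
$$
\underbrace{B_1,\dots,B_1}_{r_1},\,C_1,\,
\underbrace{B_2,\dots,B_2}_{r_2},\,C_2,\,\dots
$$
The \emph{$m$-th block} of positions consists of the $r_m$ \emph{working
positions} carrying $B_m$, followed by the \emph{control position}
carrying $C_m$. Set $q_0=1$ and $q_{j+1}=q_jb_j$, and let $\Omega$ be the
inverse limit of the groups $\Z/q_j\Z$. Each $x\in\Omega$ has a unique
expansion $x=\sum_jd_j(x)q_j$ with $0\leq d_j(x)<b_j$. Under the Haar
measure $\nu$, the digits $d_j(x)$ are independent and uniformly
distributed. We write $D_m(x)\in\Z^{r_m}$ for the vector of working digits
in the $m$-th block and $c_m(x)$ for its control digit, and we set
$c_0(x)=0$.

The set $\Omega'=\Omega\setminus\Z$ has full measure. The digits of a
point $x\in\Omega'$ are neither eventually minimal nor eventually maximal.
Hence for every $n\in\Z$, only finitely many digits of $x+n$ differ from
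those of $x$, and
\begin{equation}\label{eq:digits}
n=\sum_j\bigl(d_j(x+n)-d_j(x)\bigr)q_j .
\end{equation}
We repeatedly use the following observation:
\begin{itemize}
\item[(*)] If a finite sum $\sum_je_jq_j$ with integer coefficients
vanishes, then its first nonzero coefficient $e_j$, if there is one, is a
multiple of $b_j$.
\end{itemize}

\subsubsection{The set}
Let $V$ be the set of finitely supported integer sequences $v=(v_j)$ that
vanish at all control positions and whose restriction to the working
positions of the $m$-th block belongs to $S_m$ for every $m$. Define
$$
E=\Bigl\{\sum_jv_jq_j\colon v\in V\Bigr\}.
$$

\begin{proposition}\label{prop:construct}
Distinct elements of $V$ give distinct elements of $E$. The set $E$ is
null and contains no arithmetic progression of length $3$, and $\one_E$ is
a correlation sequence of order $2$ of an ergodic system.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:construct}}

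\subsubsection{Arithmetic properties}
Since $4W_m<B_m$, it follows from (*) that the map $v\mapsto\sum v_jq_j$
is one to one on $V$, and that a relation $n+n''=2n'$ in $E$ comes from a
relation $v+v''=2v'$ in $V$. A sphere does not contain the midpoint of two
distinct points on it, and so $v=v'=v''$. If $j$ is the first position
after the $m$-th block, then $E$ meets at most $q_j/C_m$ residue classes
modulo $q_j$. As $C_m\to+\infty$, the set $E$ is null.

\subsubsection{The tests}
For $x\in\Omega$, write $D=D_m(x)$ and $c=c_{m-1}(x)$, and define three
elements of $A_m$ by
\begin{align*}
u_{m,0}(x)&=\bigl(D,\ |D|^2-2\langle y_m,D\rangle,\ c,\ c\bigr),\\
u_{m,1}(x)&=\bigl(0,\ -2|D|^2+2\langle y_m,D\rangle,\ -c,\ 0\bigr),\\
u_{m,2}(x)&=\bigl(D,\ |D|^2,\ 0,\ -c\bigr).
\end{align*}
Their sum is zero. For $n\in\Z$, let
$t_m(x,n)=\sum_{i=0}^2u_{m,i}(x+in)$. With $D^{(i)}=D_m(x+in)$ and
$c^{(i)}=c_{m-1}(x+in)$, the four components of $t_m(x,n)$ are
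\begin{equation}\label{eq:test}
\begin{gathered}
D^{(0)}+D^{(2)},\qquad
|D^{(0)}|^2-2|D^{(1)}|^2+|D^{(2)}|^2+2\langle y_m,D^{(1)}-D^{(0)}\rangle,\\
c^{(0)}-c^{(1)},\qquad c^{(0)}-c^{(2)} .
\end{gathered}
\end{equation}
If $D^{(i)}=D^{(0)}+iv$ for $i=1,2$, then the first component is zero and
the second is $2Q_m(v)$. For fixed $x\in\Omega'$ and $n$, we have
$t_m(x,n)=0$ for all large $m$.

\subsubsection{The system}
Set $g_{m,i}(x)=\chi_{m,c_m(x)}(u_{m,i}(x))$, so that
$g_{m,0}\,g_{m,1}\,g_{m,2}=1$. For $x\in\Omega'$, all but finitely many
factors in the product
$$
\rho_i(x)=\prod_{m\geq1}g_{m,i}(x+1)\,\overline{g_{m,i}(x)}
$$
are equal to $1$. Let $U$ be the group of triples $z=(z_0,z_1,z_2)$ of
complex numbers of modulus $1$ with $z_0z_1z_2=1$. On
$X=\Omega'\times U$, define
$$
T(x,z)=\bigl(x+1,\ \rho_0(x)z_0,\ \rho_1(x)z_1,\ \rho_2(x)z_2\bigr).
$$
This transformation preserves the product of the Haar measures. Let $\mu$
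be an ergodic component of that measure. Since the odometer is uniquely
ergodic, $\mu$ projects onto $\nu$.

Let $w(x)=1$ if, for every $m$, all coordinates of $D_m(x)$ lie in
$[2W_m,B_m-2W_m)$, and let $w(x)=0$ otherwise. Then
$$
\kappa:=\int w\,d\nu=\prod_m(1-4W_m/B_m)^{r_m}>0 .
$$
Take $f_0(x,z)=w(x)z_0$, $f_1(x,z)=z_1$ and $f_2(x,z)=z_2$, and let $a$ be
their correlation sequence. Using $z_0z_1z_2=1$ and
$g_{m,0}\,g_{m,1}\,g_{m,2}=1$, we have
\begin{equation}\label{eq:integral}
a(n)=\int w(x)\prod_{m\geq1}\gamma_m(x,n)\,d\nu(x),\quad\text{where }
\gamma_m(x,n)=\prod_{i=0}^2g_{m,i}(x+in).
\end{equation}
We show that $a=\kappa\one_E$. Dividing $f_0$ by $\kappa$ then gives the
result.

\subsubsection{Failed tests contribute nothing}
Fix $n$. Let $\Omega_0$ be the set of $x\in\Omega'$ such that $t_m(x,n)=0$
for all $m$. For $l\geq1$, let $\Omega_l$ be the set of $x\in\Omega'$ for
which $l$ is the largest index with $t_l(x,n)\neq0$. These sets partition
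$\Omega'$.

If $t_{m+1}(x,n)=0$, then $c_m(x)=c_m(x+n)=c_m(x+2n)$, and so
$$
\gamma_m(x,n)=\chi_{m,c_m(x)}\bigl(t_m(x,n)\bigr).
$$
Hence the integrand in~\eqref{eq:integral} is equal to $w(x)$ on
$\Omega_0$, while on $\Omega_l$ with $l\geq1$ it is equal to
\begin{equation}\label{eq:failed}
w(x)\,\prod_{m<l}\gamma_m(x,n)\cdot\chi_{l,c_l(x)}\bigl(t_l(x,n)\bigr).
\end{equation}

Let $x\in\Omega_l$, and let $x'$ be obtained from $x$ by replacing the
digit $c=c_l(x)$ by any other value $c'$. Thus $x'=x+(c'-c)q_j$, where $j$
is the $l$-th control position. The points $x+n$ and $x+2n$ also have the
digit $c$ at position $j$. Therefore $x'+n$ and $x'+2n$ are obtained from
them by the same replacement. By~\eqref{eq:test}, it follows that
$t_m(x',n)=t_m(x,n)$ for every $m$, and in particular $x'\in\Omega_l$.
Neither $w$ nor the functions $\gamma_m$ with $m<l$ are affected by the
replacement. Since $t_l(x,n)\neq0$, the sum of~\eqref{eq:failed} over all
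values of this digit is zero. Thus the integral over $\Omega_l$ vanishes,
and
$$
a(n)=\int_{\Omega_0}w\,d\nu .
$$

\subsubsection{Successful tests}
Assume first that $n=\sum v_jq_j$ with $v\in V$, and let $x\in\Omega'$
satisfy $w(x)=1$. For $i=0,1,2$, the integers $d_j(x)+iv_j$ lie in
$[0,b_j)$, and so they are the digits of $x+in$. By~\eqref{eq:test}, we
have $x\in\Omega_0$. Thus $a(n)=\kappa$.

Conversely, assume that $\Omega_0$ contains a point $x$. Set
$$
v_j=d_j(x+n)-d_j(x)\quad\text{and}\quad
e_j=d_j(x)-2d_j(x+n)+d_j(x+2n).
$$
By~\eqref{eq:digits}, $\sum v_jq_j=n$ and $\sum e_jq_j=0$. By the last two
components in~\eqref{eq:test}, $v_j=e_j=0$ at all control positions. By
the first component, $e_j$ is even at all working positions. Since $B_m$
is odd, (*) shows that the first nonzero $e_j$ would be a multiple of
$2b_j$, whereas $|e_j|\leq2(b_j-1)$. Thus $e_j=0$ for all $j$.

The second component in~\eqref{eq:test} now shows that the $m$-th block
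$v^{(m)}$ of $v$ satisfies $2Q_m(v^{(m)})\equiv0\pmod{R_m}$. By the choice
of $R_m$, we have $v^{(m)}\in S_m$. Hence $n\in E$, and so $a$ vanishes
outside $E$. \qed

\subsection{Proof of Theorem~\ref{th:example}}

For~\eqref{it:oneside}, take $r_m=1$ and $y_m=-1$, so that $S_m=\{0,1\}$.
Take $W_m=1$, $B_m=2^{m+2}+1$, and any sufficiently large $R_m$. Then $E$
is infinite and contains no negative integer.

For~\eqref{it:large}, we need a version of Behrend's counting argument
that applies to all initial segments of the coordinates at once.

\begin{lemma}\label{lem:sphere}
Let $r,H\geq1$ be integers. There exists $z\in\{0,\dots,H-1\}^r$ such that
for every $0\leq s\leq r$, at least $H^{s-2}/(2r^2)$ vectors $v\in\Z^r$
are supported on the first $s$ coordinates and satisfy $|z+v|=|z|$.
\end{lemma}

\begin{proof}
For $s=0$, take $v=0$. Let $s\geq1$. The Euclidean norm takes at most
$rH^2$ values on $\{0,\dots,H-1\}^s$. The values that are taken fewer than
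$H^{s-2}/(2r^2)$ times account for a proportion at most $1/(2r)$ of this
box. Summing over $s$, we find a point $z$ none of whose initial segments
has such a norm.
\end{proof}

Take $r_m=4^m$, $H_m=r_m^{r_m}$, and $y_m=2z$, where $z$ is given by the
lemma for $r_m$ and $H_m$. Then $Q_m(v)=|z+v|^2-|z|^2$, and each
$v\in S_m$ satisfies $|v|\leq2|z|\leq r_mH_m$. We can therefore take
$$
W_m=r_mH_m,\qquad B_m=8r_m^3H_m+1,\qquad R_m=5r_mB_m^2 .
$$
Let $\lambda_m=\log H_m=r_m\log r_m$. For $m\geq2$, we have
$4\lambda_{m-1}\leq\lambda_m\leq8\lambda_{m-1}$. Moreover,
$\log B_m=O(\lambda_m)$ and $\log C_m=2\log C_{m-1}+O(\lambda_m)$, and so
$\log C_m=O(\lambda_m)$.

Let $N$ be large, and choose $j$ with $q_j\leq N<q_{j+1}$. Suppose that
$j$ belongs to the $m$-th block and is preceded by exactly $s$ working
positions of this block. An element of $V$ supported on positions less
than $j$ gives an element of $E\cap[-N,N]$. By Lemma~\ref{lem:sphere},
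$$
|E\cap[-N,N]|\geq\frac{H_m^{s-2}}{2r_m^2}
\prod_{i<m}\frac{H_i^{r_i-2}}{2r_i^2},\qquad\text{while}\qquad
N\leq B_m^{s+1}C_m\prod_{i<m}B_i^{r_i}C_i .
$$
Since $B_i/H_i\leq9r_i^3$, it follows that
$$
\log\frac N{|E\cap[-N,N]|}\leq\log B_m+\sum_{i\leq m}
\bigl(r_i\log(9r_i^3)+\log(2r_i^2H_i^2)+\log C_i\bigr)=O(\lambda_m).
$$
On the other hand,
$\log N\geq r_{m-1}\log B_{m-1}\geq r_m\lambda_m/32$. Therefore
$$
\lambda_m^2=r_m\lambda_m\log r_m=O(\log N\,\log\log N),
$$
and~\eqref{it:large} follows. \qed

\section{An application to homomorphisms}\label{sec:hom}

\subsection{Counting parallelepipeds}

For $\phi\colon\Z\to A$, set
$$
Z(\phi)=\{(n,h)\in\Z\times\Z^{k+1}\colon\Delta_h\phi(n)=0\}.
$$
Let $\CC$ denote complex conjugation, and let $d\chi$ be the Haar
probability measure of $\wh A$. By orthogonality,
\begin{equation}\label{eq:orth}
\one_{Z(\phi)}(n,h)=\int_{\wh A}\ \prod_{\epsilon\in\{0,1\}^{k+1}}
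\CC^{|\epsilon|}\chi\bigl(\phi(n+\epsilon\cdot h)\bigr)\,d\chi .
\end{equation}

We use the following consequence of $k+1$ applications of the
Cauchy--Schwarz inequality (see~\cite[Appendix B]{GT2}). Let $I$ be a
finite set, and let $F,F_0,\dots,F_k$ be functions of
$(n_0,\dots,n_k)\in I^{k+1}$ such that $|F_i|\leq1$ and $F_i$ does not
depend on $n_i$. Then, with $\E$ denoting the average,
\begin{equation}\label{eq:box}
\Bigl|\E_{I^{k+1}}\,F\prod_{i=0}^kF_i\Bigr|^{2^{k+1}}\leq
\E_{n^0,n^1\in I^{k+1}}\prod_{\epsilon\in\{0,1\}^{k+1}}
\CC^{|\epsilon|}F(n_0^{\epsilon_0},\dots,n_k^{\epsilon_k}).
\end{equation}

\begin{lemma}\label{lem:cubes}
If $\chi\circ\phi\in M\CB_k$ for every $\chi\in\wh A$, then $Z(\phi)$ is
not null.
\end{lemma}

\begin{proof}
Fix $\chi$, and write $\overline{\chi\circ\phi}=Ma$, with $a$ as
in~\eqref{eq:corr} and $|f_i|\leq1$. Composing the integrand with
$T^{-\sum_jjn_j}$, we have
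$$
a(n_0+\dots+n_k)=\int\prod_{i=0}^k
f_i\bigl(T^{\sum_j(i-j)n_j}x\bigr)\,d\mu(x),
$$
and the $i$-th factor does not depend on $n_i$. Let
$F=\chi(\phi(n_0+\dots+n_k))$, so that $F\cdot a(n_0+\dots+n_k)=1/M$.
Applying~\eqref{eq:box} for each $x$, we see that for every interval $I$
the right hand side of~\eqref{eq:box} is at least $M^{-2^{k+1}}$.

Now integrate over $\chi$ and use~\eqref{eq:orth}. The inverse image of
$Z(\phi)$ under the surjective linear map
$$
(n^0,n^1)\mapsto(n^0_0+\dots+n^0_k,\ n^1-n^0)
$$
has density at least $M^{-2^{k+1}}$ in $I^{2k+2}$. We conclude by
Lemma~\ref{lem:null}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:hom}}

We begin with the converse. Let $p\colon\Z\to A$ be a quasi-polynomial of
degree at most $k$, with modulus $Q$, and let $\chi\in\wh A$. By Newton's
interpolation formula, on each class modulo $Q$ the sequence $\chi\circ p$
agrees with $e(P(\cdot))$ for some real polynomial $P$ of degree at most
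$k$. By Lemma~\ref{lem:ball}, $\chi\circ p\in Q\CB_k$.

Now assume that $\chi\circ\phi\in M\CB_k$ for all $\chi$. By
Lemma~\ref{lem:ball}\eqref{it:forms}, the integrand in~\eqref{eq:orth}
belongs to $M^{2^{k+1}}\CB(\bp)$ for a fixed family $\bp$ of linear forms
on $\Z^{k+2}$. This set is compact and convex, and so it contains
$\one_{Z(\phi)}$. By Proposition~\ref{prop:null}, for some $Q\geq1$ the
set $Z(\phi)$ differs by a null set from a union of cosets of $Q\Z^{k+2}$.

For $0\leq r<Q$, let $\phi_r(n)=\phi(r+Qn)$. Then
$$
Z(\phi_r)=\{(n,h)\colon(r+Qn,Qh)\in Z(\phi)\},
$$
and so by Lemma~\ref{lem:null} either $Z(\phi_r)$ or its complement is
null. The first possibility is excluded by
Lemma~\ref{lem:ball}\eqref{it:restrict} and Lemma~\ref{lem:cubes}. By
Lemma~\ref{lem:correct}, the map $\phi_r$ agrees with a polynomial of
degree at most $k$ outside a null set.

We thus have a quasi-polynomial $p$ of degree at most $k$ such that
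$B=\{n\colon\phi(n)\neq p(n)\}$ is null. Finally,
$$
\one_B(n)=1-\int_{\wh A}\chi(\phi(n))\,\overline{\chi(p(n))}\,d\chi ,
$$
and the integrand belongs to $MQ\CB_k$. Hence $\one_B\in\CM_k$, and $B$
has no long progressions by Corollary~\ref{cor:nullAP}. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:rudin}]
For integers $M\geq1$, let $F_M$ be the set of $\theta\in\T$ such that
$e(\theta\phi(\cdot))\in M\CB_k$. The hypothesis, applied to rotations of
the circle, shows that these sets cover $\T$. By
Lemma~\ref{lem:ball}\eqref{it:compact}, they are closed and symmetric, and
$F_M+F_{M'}\subset F_{MM'}$. By Baire's theorem, some $F_M$ contains an
arc. A finite sum of copies of this arc covers $\T$, and so $F_{M'}=\T$
for some $M'$. Now apply Theorem~\ref{th:hom} with $A=\Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BH}]
Since $\norm{a^m}_\infty\leq\norm{a^m}_k$ for all $m\in\Z$, we have
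$|a|=1$. Let $A$ be the unit circle with the discrete topology. The
characters $z\mapsto z^m$ separate points, and so they form a dense
subgroup of $\wh A$. By compactness of $\CB_k$, the sequences
$\chi\circ a$, $\chi\in\wh A$, form a bounded subset of $\CM_k$.
Theorem~\ref{th:hom} gives a quasi-polynomial with values in $A$, and it
lifts to a real one by Newton's interpolation formula.
\end{proof}

\appendix

\section{Maps that are almost polynomial}

The argument below is the self-correction procedure for low degree
polynomials (see~\cite{AKKLR}), with null sets in place of sets of small
probability.

\begin{lemma}\label{lem:constant}
Let $V\colon\Z^d\to A$ satisfy $V(h)=V(h')$ for almost all
$(h,h')\in\Z^{2d}$. Then $V$ is constant outside a null set.
\end{lemma}

\begin{proof}
Let $0<\delta<1/10$. If $L$ is large, then for any two cubes $I,I'$ of
side $L$, the equality fails for a proportion at most $\delta$ of
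$I\times I'$. Taking $I'=I$, we find a value $v_I$ that is taken on a
proportion at least $1-\delta$ of $I$. Since $(1-\delta)^2>\delta$, we
have $v_I=v_{I'}$ for all $I$ and $I'$. This common value is taken on more
than half of every sufficiently large cube, and so it depends neither on
$L$ nor on $\delta$.
\end{proof}

\begin{lemma}\label{lem:correct}
Let $s\geq1$, and let $\phi\colon\Z\to A$ satisfy $\Delta_h\phi(n)=0$ for
almost all $(n,h)\in\Z\times\Z^s$. Then $\phi$ agrees outside a null set
with a polynomial of degree at most $s-1$.
\end{lemma}

\begin{proof}
Let $B$ be the null set where $\Delta_h\phi(n)\neq0$, and write
$\Delta_h\phi(n)=\phi(n)+V(n,h)$. Fix $n$. For $\epsilon\neq0$, the affine
map $(h,h')\mapsto(n+\epsilon\cdot h,h')$ is onto $\Z^{s+1}$. By
Lemma~\ref{lem:null}, we have
$\phi(n+\epsilon\cdot h)=-V(n+\epsilon\cdot h,h')$ for almost all
$(h,h')$. Summing with signs over $\epsilon\neq0$, we obtain that for
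almost all $(h,h')$,
$$
V(n,h)=-\sum_{\epsilon\neq0}\sum_{\eta\neq0}(-1)^{|\epsilon|+|\eta|}
\phi(n+\epsilon\cdot h+\eta\cdot h').
$$
The right hand side is symmetric in $h$ and $h'$. By
Lemma~\ref{lem:constant}, there exists $p(n)\in A$ such that
$V(n,h)=-p(n)$ for almost all $h$.

We check that $\phi=p$ outside a null set. If $\phi(n)\neq p(n)$, then
$(n,h)\in B$ for almost all $h$. Let $I$ be an interval of length $L$, and
let $J\subset\Z^s$ be a cube whose side is a sufficiently large multiple
of $L$. The proportion of $n\in I$ with $\phi(n)\neq p(n)$ is then at most
twice the density of $B$ in $I\times J$. As $I\times J$ is a disjoint
union of cubes of side $L$, this density tends to zero as $L\to+\infty$,
uniformly in $I$.

It remains to show that $\Delta_tp(n)=0$ for all $n\in\Z$ and $t\in\Z^s$.
For $h^0,\dots,h^s\in\Z^s$, write $h(\epsilon)=h^0+\sum_j\epsilon_jh^j$.
By Lemma~\ref{lem:null}, for almost all $(h^0,\dots,h^s)$ we have
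$p(n+\epsilon\cdot t)=-V(n+\epsilon\cdot t,h(\epsilon))$ for every
$\epsilon\in\{0,1\}^s$. For such a choice,
$$
\Delta_tp(n)=-\sum_{\eta\neq0}(-1)^{|\eta|}
\Delta_{(t_1+\eta\cdot h^1,\dots,t_s+\eta\cdot h^s)}\,
\phi(n+\eta\cdot h^0).
$$
For each $\eta\neq0$, the point
$(n+\eta\cdot h^0,\,t_1+\eta\cdot h^1,\dots,t_s+\eta\cdot h^s)$ is a
surjective affine function of $(h^0,\dots,h^s)$. Thus every term on the
right vanishes for almost all choices, and $\Delta_tp(n)=0$.
\end{proof}

\end{document}
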